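\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\def\ex{\textup{ex}}
\def\le{\leqslant}
\def\ge{\geqslant}

\title{The leading constant in the number of $C_{2\ell}$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Morris and Saxton proved that at most $\exp(c_\ell n^{1+1/\ell})$ graphs on $n$ vertices contain no cycle of length $2\ell$. Their proof gives a constant $c_\ell$ that grows faster than exponentially in $\ell$. We show that for large $n$ one may take $c_\ell=\ell/(2e)+O(\sqrt{\ell}\log^2\ell)$. The coefficient $1/(2e)$ is best possible, unless the Moore bound for graphs of girth greater than $2\ell$ can be improved by a factor exponential in $\ell$. The main step is an expansion property of $C_{2\ell}$-free graphs with small codegrees. It also shows that a graph with no $C_4$ and no $C_{2\ell}$ has at most $\big(\frac12+O(\frac{\log\ell}{\ell})\big)n^{1+1/\ell}$ edges, when $n$ is large.
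\end{abstract}

\maketitle

\section{Introduction}

Let $f(n,H)$ denote the number of $H$-free graphs with vertex set $[n]$. When $H$ is not bipartite, $\log f(n,H)$ has been known asymptotically for forty years. For bipartite $H$, the available methods usually lose a constant factor in the exponent. This loss has recently been removed for $C_4$ and for certain other complete bipartite graphs, but for long even cycles it has remained very large.

In this paper we prove an upper bound on $f(n,C_{2\ell})$ in which the constant in the exponent is linear in $\ell$. The constant is asymptotically optimal as $\ell\to\infty$, provided that there are graphs of girth greater than $2\ell$ which come close to the Moore bound. Logarithms are natural throughout.

\subsection{History and background}

Erd\H{o}s, Kleitman and Rothschild~\cite{EKR} showed that $f(n,H)=2^{(1+o(1))\ex(n,H)}$ when $H$ is a clique, and Erd\H{o}s, Frankl and R\"odl~\cite{EFR} extended this to all non-bipartite $H$. Kleitman and Winston~\cite{KW} proved that $f(n,C_4)=2^{O(n^{3/2})}$. The bound $2^{O(n^{1+1/\ell})}$ was obtained by Kleitman and Wilson~\cite{KWi} for $C_6$ and $C_8$. They, and independently Kreuter (see~\cite{KKS}), also obtained it for graphs with no even cycle of length at most $2\ell$.

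Using hypergraph containers~\cite{BMS,ST}, Morris and Saxton~\cite{MS} proved that
\begin{equation}\label{eq:MS}
f(n,C_{2\ell})\le\exp\big(c_\ell n^{1+1/\ell}\big)
\end{equation}
for every $\ell\ge2$. The constant produced by their argument grows faster than exponentially in $\ell$. Ferber, McKinley and Samotij~\cite{FMS} later deduced~\eqref{eq:MS}, with an unspecified constant, from a general theorem which uses only an upper bound on the extremal number. Very recently Yang~\cite{Y1} proved that $f(n,C_4)=2^{(1/2+o(1))n^{3/2}}$, and obtained similar sharp results for $K_{2,t}$ and $K_{3,3}$ in~\cite{Y2}. We know of no comparable result for longer cycles.

On the extremal side, Bondy and Simonovits~\cite{BS} proved that $\ex(n,C_{2\ell})=O(\ell)\,n^{1+1/\ell}$. After improvements by Verstra\"ete~\cite{V} and Pikhurko~\cite{P}, Bukh and Jiang~\cite{BJ} showed that, for large $n$,
\begin{equation}\label{eq:BJ}
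\ex(n,C_{2\ell})\le 80\sqrt{\ell}\log\ell\cdot n^{1+1/\ell}+10\ell^2n.
\end{equation}
The constant is much smaller if all short cycles are forbidden. Set
$$\gamma_\ell=\limsup_{n\to\infty}\frac{\ex(n,\{C_3,C_4,\dots,C_{2\ell}\})}{n^{1+1/\ell}}.$$
The Moore bound (see~\cite{AHL}) gives $\gamma_\ell\le1/2$, and generalized polygons (see~\cite{Ben}) give $\gamma_\ell\ge2^{-1-1/\ell}$ for $\ell\in\{2,3,5\}$.

\subsection{Main results}

Our main theorem is the following form of~\eqref{eq:MS}.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that, for every $\ell\ge2$ and all sufficiently large $n$,
$$f(n,C_{2\ell})\le\exp\bigg(\Big(\frac{\ell}{2e}+C\sqrt{\ell}\,(\log\ell)^2\Big)n^{1+1/\ell}\bigg).$$
\end{thm}

The main term is explained by the following lower bound, which comes from a construction in~\cite{MS}.

\begin{prop}\label{prop:lower}
For every $\ell\ge2$,
$$\limsup_{n\to\infty}\frac{\log f(n,C_{2\ell})}{n^{1+1/\ell}}\ge\frac{\ell-2}{e}\cdot\gamma_\ell.$$
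\end{prop}

Thus Theorem~\ref{thm:main} is asymptotically sharp along any sequence of values of $\ell$ with $\gamma_\ell\to1/2$. Put differently, suppose that $1/(2e)$ could be replaced by a smaller constant. Then, for some $\varepsilon>0$ and all large $\ell$, every graph of girth greater than $2\ell$ and large average degree $d$ would have at least $(1+\varepsilon)^\ell d^\ell$ vertices. We know of no such improvement of the Moore bound.

We stress that this sharpness is conditional. It is not known whether $\gamma_\ell>0$ for any $\ell>5$, and Bukh expects the contrary for large $\ell$ (see~\cite{BJ}). In particular, we do not settle Erd\H{o}s's question of whether $f(n,C_{2\ell})=2^{O(\ex(n,C_{2\ell}))}$; this is known for infinitely many $n$, by~\cite{FMS}. We have not tried to optimize $C$, so our bound is of interest only when $\ell$ is large.

We shall deduce Theorem~\ref{thm:main} from a bound that holds at every density. For $x>0$ set $\eta(x)=\max_{0<y\le x}y\log(1/2y)$. This equals $x\log(1/2x)$ if $x\le1/(2e)$, and $1/(2e)$ otherwise.

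\begin{thm}\label{thm:edges}
There is an absolute constant $C$ such that the following holds for every $\ell\ge2$, every $x>0$ and all sufficiently large $n$. The number of $C_{2\ell}$-free graphs on $[n]$ with at most $xn^{1+1/\ell}$ edges is at most
$$\exp\Big(\big(\ell\,\eta(x)+Cx\log(\ell+1/x)\big)n^{1+1/\ell}\Big).$$
\end{thm}

\subsection{Expansion in graphs with small codegrees}

The classical breadth-first search in a $C_{2\ell}$-free graph may lose a factor of order $\ell$ at each of $\ell$ levels. Our key result, Proposition~\ref{prop:key}, rests on showing that if all codegrees are small, then all but boundedly many levels lose almost nothing. This has the following extremal consequence.

\begin{thm}\label{thm:ex}
There is an absolute constant $C$ such that, for every $\ell\ge2$ and all sufficiently large $n$,
$$\ex(n,\{C_4,C_{2\ell}\})\le\Big(\frac12+\frac{C\log\ell}{\ell}\Big)n^{1+1/\ell}.$$
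\end{thm}

For comparison, Lam and Verstra\"ete~\cite{LV} obtained the constant $1/2$ when all of $C_4,C_6,\dots,C_{2\ell}$ are forbidden.

Section~\ref{sec:prelim} contains an outline of the argument, the proof of Proposition~\ref{prop:lower} and some simple lemmas. In Section~\ref{sec:key} we prove the key proposition, and in Section~\ref{sec:cont} we use it to construct containers for neighbourhoods. Theorems~\ref{thm:main}, \ref{thm:edges} and~\ref{thm:ex} are proved in Section~\ref{sec:count}.

\section{Preliminaries}\label{sec:prelim}

\subsection{An outline of the proof}

Given a $C_{2\ell}$-free graph, we first pass to a maximal subgraph with small codegrees. The omitted edges lie in a short list determined by this subgraph, and they account for the error term in Theorem~\ref{thm:main}. Pairs of large codegree also receive separate treatment, of a different kind, in the work of Yang~\cite{Y1,Y2}.

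Now suppose that $A$ has small codegrees and is roughly $d$-regular. No two neighbours of a vertex $u$ are joined by a path of length $2\ell-2$ in $A-u$. We show that every set of $\ell^{O(1)}n/d^{\ell-1}$ vertices contains many pairs that are joined by such a path. The algorithm of Kleitman and Winston~\cite{KW} then places $N(u)$ in a container of about this size. Following Balogh and Wagner~\cite{BW}, we make the containers depend only on a sparse random subgraph of $A$. This leaves about $(\ell^{O(1)}n/d^\ell)^{nd/2}$ choices for $A$. That quantity is largest when $d\approx n^{1/\ell}/e$, which gives the constant $\ell/(2e)$. Irregular degrees are handled with a random walk, as in~\cite{AHL}.

To find the paths we grow a forest from the given set, and show that its branches rarely merge. If they merge often at some level, then we build a cycle of length exactly $2\ell$ using that level and the two adjacent ones. The use of three consecutive levels goes back to Bukh and Jiang~\cite{BJ}.

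\subsection{The lower bound}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $G$ have $n$ vertices and girth greater than $2\ell$, and set $k=\lceil e^{\ell+1}\rceil$. Replace each vertex by $k$ vertices and each edge by a perfect matching. A cycle of length $2\ell$ in the new graph would project to a closed non-backtracking walk of length $2\ell$ in $G$, which is impossible. Hence $f(kn,C_{2\ell})\ge(k!)^{e(G)}$. Since $\log k!\ge k(\log k-1)\ge k\ell$ and $k^{1/\ell}\le e^{1+2/\ell}$,
$$\frac{\log f(kn,C_{2\ell})}{(kn)^{1+1/\ell}}\ge\ell e^{-1-2/\ell}\cdot\frac{e(G)}{n^{1+1/\ell}}\ge\frac{\ell-2}{e}\cdot\frac{e(G)}{n^{1+1/\ell}}.\qedhere$$
\end{proof}

\subsection{Notation, and tame graphs}

From now on $\ell\ge2$ is fixed and $n$ is sufficiently large. Constants implied by $O(\cdot)$ are absolute, and $o(1)$ refers to $n\to\infty$. Set
$$q=n^{1/\ell},\qquad\lambda=\log n\qquad\text{and}\qquad\Delta=\lambda^5q,$$
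and note that every fixed power of $\lambda$ is $q^{o(1)}$. The \emph{codegree} of two distinct vertices is their number of common neighbours. A graph is \emph{$t$-degenerate} if every non-empty subgraph has a vertex of degree at most $t$. Its vertices can then be ordered so that each has at most $t$ later neighbours.

Given $x$ with $\lambda^{-2}\le x\le\lambda$, set
$$\delta=xq/\ell^2\qquad\text{and}\qquad\theta=\lfloor\delta/\ell^{10}\rfloor.$$
Note that $\delta\ge q/\lambda^3$. All of our estimates will be uniform in $x$.

\begin{defn}
A graph $A$ with $V(A)\subset[n]$ is \emph{$x$-tame} if it is $C_{2\ell}$-free, $e(A)\le xnq$, all its degrees lie in $[\delta,\Delta]$, and all its codegrees are at most $\theta$.
\end{defn}

\subsection{Degrees and codegrees}

The first lemma is a version of the standard argument from~\cite{BS,V,P}.

\begin{lemma}\label{lem:bfs}
Let $T$ be a rooted tree in a $C_{2\ell}$-free graph $G$, and let $X$ be a set of vertices of $T$, all of the same depth, which is at most $\ell-1$. Let $W\subset V(G)\setminus X$ contain no ancestor of a vertex of $X$. Then the bipartite graph $G[X,W]$ is $2\ell$-degenerate.
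\end{lemma}

\begin{proof}
Suppose that $H\subset G[X,W]$ is connected and has minimum degree greater than $2\ell$. The deepest common ancestor of $X\cap V(H)$ lies at some distance $h\in[1,\ell-1]$ from these vertices. Colour them according to the branch of this ancestor in which they lie. At least two colours occur, so some $w\in W$ has neighbours $v,v'$ in $H$ of different colours. Greedily find a path in $H-\{v,v'\}$ of length $2(\ell-h)-1$ from $w$ to some $v''\in X$. By symmetry we may assume that $v''$ and $v$ have different colours. Adding the edge $vw$ and the path of length $2h$ in $T$ from $v$ to $v''$ gives a copy of $C_{2\ell}$.
\end{proof}

Naor and Verstra\"ete~\cite{NV} proved that a $C_{2\ell}$-free bipartite graph with parts of sizes $s\le n$ has at most $(2\ell-3)\big((sn)^{(\ell+1)/2\ell}+s+n\big)$ edges. (For even $\ell$ their bound is slightly stronger.) We use this to control large degrees.

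\begin{lemma}\label{lem:deg}
Let $G$ be a $C_{2\ell}$-free graph on $[n]$.
\begin{itemize}
\item[$(a)$] At most $nq/\lambda^2$ edges meet a vertex of degree greater than $\Delta$.
\item[$(b)$] If all degrees are at most $\Delta$, then $\sum_vd(v)^2=O(\ell^3nq^2)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $S$ be a set of $s$ vertices. Apply the bound above to $G[S,[n]\setminus S]$, and to a bipartite subgraph of $G[S]$ containing at least half of its edges. This gives
\begin{equation}\label{eq:NV}
\sum_{v\in S}d(v)\le10\ell\big(nq\,(s/n)^{(\ell+1)/2\ell}+2n\big).
\end{equation}
Taking $S=[n]$, we see that at most $30\ell n/\lambda^5$ vertices have degree greater than $\Delta$. Applying~\eqref{eq:NV} to these vertices gives~$(a)$.

For~$(b)$, let $d_s$ be the $s$th largest degree. By~\eqref{eq:NV},
$$d_s\le10\ell q(n/s)^{(\ell-1)/2\ell}+\min\{\Delta,20\ell n/s\},$$
so $d_s^2\le200\ell^2q^2(n/s)^{1-1/\ell}+40\ell\Delta n/s$. Now sum over $s$, using $\sum_{s\le n}(n/s)^{1-1/\ell}\le\ell n$ and $\Delta\lambda=o(q^2)$.
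\end{proof}

\begin{lemma}\label{lem:list}
Let $G$ be a $C_{2\ell}$-free graph on $[n]$ with all degrees at most $\Delta$ and all codegrees at most $\theta$. There are $O(\ell^{16}nq/x)$ pairs whose addition to $G$ as an edge would create a codegree greater than $\theta$.
\end{lemma}

\begin{proof}
Let $T(w)$ be the set of vertices that have codegree $\theta$ with $w$. There are at least $\theta|T(w)|$ ordered pairs $(u,v)\in N(w)\times T(w)$ with $uv\in E(G)$. Choosing $X\subset N(w)$ at random, we find $X$ such that $G[X,T(w)\setminus X]$ has at least $\theta|T(w)|/4$ edges. By Lemma~\ref{lem:bfs}, applied to the star at $w$, it has at most $2\ell(d(w)+|T(w)|)$ edges. As $\theta\ge16\ell$, it follows that $|T(w)|\le16\ell d(w)/\theta$.

Each pair to be counted has the form $uv$ with $u\in N(w)$ and $v\in T(w)$ for some $w$. So there are at most $16\ell\sum_wd(w)^2/\theta$ of them. Now apply Lemma~\ref{lem:deg}$(b)$ and the bound $\theta\ge xq/(2\ell^{12})$.
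\end{proof}

\section{Paths in tame graphs}\label{sec:key}

Let $A$ be a non-empty $x$-tame graph, and set $D=\ell^3\delta$. For a walk $W=(v_0,\dots,v_{\ell-1})$ in $A$, define
$$S(W)=\sum_{t=0}^{\ell-2}\log\min\{d(v_t),D\}.$$
Let $\phi(v)$ be the expectation of $S(W)$ when $W$ is a simple random walk started at $v$. Set $\psi(v)=\lfloor\phi(v)\rfloor$ and $V_j=\{v:\psi(v)=j\}$.

Both $S$ and $\phi$ take values in $[(\ell-1)\log\delta,(\ell-1)\log D]$, an interval of length at most $3\ell^2-2$. So there are at most $3\ell^2$ possible values $j$ of $\psi$. For each of them set
$$M_j=\lceil\ell^{200}ne^{-j}\rceil,$$
and note that $M_j=q^{1+o(1)}$ and $M_j\le\lambda^{3\ell}q$. Finally, set $r=\lceil\lambda^{3\ell+4}\rceil$. This section is devoted to the following proposition.

\begin{prop}\label{prop:key}
Let $U\subset V_j$ with $|U|=M_j$, let $R$ be a graph on $U$ with maximum degree at most $r$, and let $E_0$ be a set of at most $q^{3/2}$ edges of $A$. Then $A-E_0$ contains a path of length $2\ell-2$ whose ends lie in $U$ and are not adjacent in $R$.
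\end{prop}

We assume for the rest of the section that there is no such path. Partition $U$ into at most $r+1$ sets $U_a$ that are independent in $R$. Let $A_a$ be obtained from $A-E_0$ by adding a new vertex joined to every vertex of $U_a$. By our assumption, \emph{each $A_a$ is $C_{2\ell}$-free}.

\subsection{Growing a forest}

We shall construct a forest in $A-E_0$ with disjoint levels $Z_0=U,Z_1,\dots,Z_{\ell-1}$. Each vertex of $Z_{i+1}$ will have a \emph{parent} in $Z_i$, and hence a \emph{root} in $U$. Note that
$$|Z_i|\le|U|\Delta^i\le q^{i+1+o(1)}.$$

Suppose that $Z_0,\dots,Z_i$ have been constructed, where $0\le i\le\ell-2$. A \emph{step} is a pair $(z,y)$ with $z\in Z_i$ and $zy\in E(A)$. Consider a simple random walk of length $\ell-1$ in $A$, started at a uniformly chosen vertex of $U$. The \emph{mass} of $(z,y)$ is the probability that this walk follows the forest from the root of $z$ to $z$, and then moves to $y$. The masses sum to at most $1$, and each is at most $|U|^{-1}\delta^{-i-1}=q^{-i-2+o(1)}$.

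Set $c=1/(10\ell)$, and call a set of steps \emph{negligible} if its size is at most $q^{i+2-c+o(1)}$. Such a set has total mass $o(1)$. Our first lemma holds at every level.

\begin{lemma}\label{lem:crude}
We can delete a negligible set of steps so that the remaining steps form a bipartite graph $H\subset A-E_0$ between $Z_i$ and a set $Y$, where $Y$ is disjoint from $Z_0\cup\dots\cup Z_i$ and every vertex of $Y$ has degree at most $4\ell$ in $H$.
\end{lemma}

\begin{proof}
First delete the steps that use an edge of $E_0$, and those that end in $Z_0\cup\dots\cup Z_i$. There are at most $2q^{3/2}$ of the former. By~\eqref{eq:BJ}, and since $i+1\le\ell-1$, the number of the latter is at most $q^{(i+1)(1+1/\ell)+o(1)}\le q^{i+2-1/\ell+o(1)}$. Both sets are negligible. Let $Y$ be the set of ends of the remaining steps.

Partition $U$ into \emph{blocks} as follows. If $i\le\ell-3$, the blocks are the sets $U_a$. If $i=\ell-2$, they are single vertices. For a block $B$, let $Z_B$ be the set of vertices of $Z_i$ with root in $B$, and let $Y_B$ be the set of ends of the remaining steps from $Z_B$. Let $W_B$ be the set of vertices of $Z_i\setminus Z_B$ that send a remaining step to $Y_B$. We claim that
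$$\sum_B|W_B|\le(r+1)|Z_i|.$$
If $i\le\ell-3$, this holds because there are at most $r+1$ blocks. If $i=\ell-2$ and $z\in W_{\{v\}}$, then $v$ is joined to the root of $z$ by a path of length $2\ell-2$ in $A-E_0$. These two vertices are therefore adjacent in $R$, so $z$ lies in at most $r$ of the sets $W_B$.

Take the trees of the forest that are rooted in $B$, and attach each vertex of $Y_B$ to a vertex of $Z_B$ by a step. If $i\le\ell-3$ and $B=U_a$, also add the new vertex of $A_a$ as a common root. In both cases we obtain a tree in a $C_{2\ell}$-free graph, in which $Y_B$ has depth at most $\ell-1$. By Lemma~\ref{lem:bfs}, the steps between $Z_B$ and $Y_B$ form a $2\ell$-degenerate graph, and so do those between $W_B$ and $Y_B$.

In each of these two graphs, order the vertices so that each has at most $2\ell$ later neighbours, and delete the steps whose earlier end is in $Z_i$. Every vertex of $Y_B$ is then the end of at most $4\ell$ steps. Over all blocks we have deleted at most $2\ell(r+2)|Z_i|\le q^{i+1+o(1)}$ steps, which is negligible.
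\end{proof}

\subsection{Finding cycles when branches merge}

Using Lemma~\ref{lem:crude} at every level would cost a factor $(4\ell)^{\ell-1}$, which is too much. The next lemma avoids this loss.

\begin{lemma}\label{lem:fine}
If $1\le i\le\ell-61$, then we can delete from $H$ a set of steps of total mass at most $\ell^{-5}+o(1)$, so that every vertex of $Y$ has degree at most one.
\end{lemma}

\begin{proof}
Note that $\ell\ge62$. A \emph{rung} is a path in $H$ of length $4\ell$, starting in $Z_i$, such that the vertices $z_0,z_1,\dots,z_\ell$ at distances $0,4,\dots,4\ell$ from its start have distinct parents. Given $H'\subset H$, let $J(H')$ be the graph on $Z_i$ in which two vertices are adjacent if they have a common neighbour in $H'$. We shall prove two claims.

\begin{claim}\label{cl:deg}
If $H'\subset H$ contains no rung, then $J(H')$ is $\ell^5$-degenerate.
\end{claim}

\begin{claim}\label{cl:rungs}
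Every family of vertex-disjoint rungs has fewer than $q^{i+1-c}$ members.
\end{claim}

Let us first deduce the lemma. Take a maximal family of vertex-disjoint rungs, and delete all steps that meet them. By Claim~\ref{cl:rungs} there are at most $(4\ell+1)\Delta q^{i+1-c}$ such steps, which is negligible. The remaining graph $H'$ contains no rung. By Claim~\ref{cl:deg}, we can order $Z_i$ so that each vertex has at most $\ell^5$ later neighbours in $J(H')$.

At each $y\in Y$, keep only the step from the last neighbour of $y$ in $H'$. As all codegrees are at most $\theta$, each $z\in Z_i$ loses at most $\ell^5\theta$ steps in this way. Before any deletions, $z$ had at least $\delta$ steps, all of equal mass. So the mass lost is at most $\ell^5\theta/\delta\le\ell^{-5}$, as required.

\begin{proof}[Proof of Claim~\ref{cl:deg}]
Suppose not. Then some set $V\subset Z_i$ spans more than $\ell^5|V|/2$ edges of $J(H')$. Assign to each of these edges a common neighbour of its ends in $H'$. Each $y\in Y$ is assigned to at most $\binom{4\ell}{2}\le8\ell^2$ edges, and we keep just one of them. This gives a graph $J$ on $V$ with at least $\ell^3|V|/16$ edges. Disjoint paths in $J$ correspond to disjoint paths in $H'$ of twice the length.

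For $p,p'\in Z_{i-1}$, possibly equal, let $J_{pp'}$ consist of the edges of $J$ that join a child of $p$ to a child of $p'$. We show that $J_{pp'}$ has no path of length $\ell-1$. If $p=p'$ or $\ell$ is odd, then the ends of such a path have the same parent, and we obtain a cycle of length $2(\ell-1)+2$ in $A$. Otherwise, deleting the second edge of the path leaves two disjoint paths, of lengths $1$ and $\ell-3$, each joining a child of $p$ to a child of $p'$. Together with $p$ and $p'$ these give a cycle of length $2(\ell-2)+4$ in $A$. Both are impossible.

It follows that each $J_{pp'}$ is $(\ell-2)$-degenerate. We can therefore orient $J$ so that every vertex has fewer than $\ell$ out-neighbours with any given parent. Regard the oriented graph as a bipartite graph between two copies of $V$, the tails and the heads. It has a subgraph of minimum degree at least $\ell^3/32>\ell^2+2\ell$.

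In this subgraph we greedily choose distinct vertices $z_0,u_1,z_1,\dots,u_\ell,z_\ell$ of $V$, with $z_{k-1}$ and $z_k$ out-neighbours of $u_k$, such that $z_0,\dots,z_\ell$ have distinct parents. This is possible because at each stage at most $2\ell$ choices have been used already, and at most $\ell^2$ out-neighbours of $u_k$ have a forbidden parent. The corresponding path in $H'$ is a rung, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:rungs}]
Suppose that $\Omega$ is a family of at least $q^{i+1-c}$ vertex-disjoint rungs. For $\omega\in\Omega$, write $z_k(\omega)$ for its vertex $z_k$, and $p_k(\omega)\in Z_{i-1}$ for the parent of $z_k(\omega)$. Call the vertices $p_k(\omega)$ the \emph{parents of $\omega$}. No rung meets $Z_0\cup\dots\cup Z_{i-1}$, and each vertex is a parent of at most $\Delta$ rungs of $\Omega$. Say that $\omega$ is \emph{light at $k$} if at most $q^{1-5c}$ rungs of $\Omega$ have the same pair $(p_k,p_{k+1})$ as $\omega$.

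\medskip
\noindent\textbf{Case 1:} At least half of the rungs are not light at any $k$.
\medskip

For such a rung, once $p_k$ is known there are at most $\Delta/q^{1-5c}$ possibilities for $p_{k+1}$. So the number of possible sequences $(p_0,\dots,p_\ell)$ is at most
$$|Z_{i-1}|\big(\Delta/q^{1-5c}\big)^\ell\le q^{i+1/2+o(1)}.$$
Hence five rungs have the same sequence. Write $\ell=4t+b$ with $2\le b\le5$, and choose indices $0=k_1<\dots<k_b=t$. Join the distinct vertices $p_{k_1},\dots,p_{k_b}$ in cyclic order, using a different rung for each consecutive pair. The pieces of rungs have total length $8t$, so this is a cycle of length $8t+2b=2\ell$ in $A$, a contradiction.

\medskip
\noindent\textbf{Case 2:} For some $k$, at least $|\Omega|/(2\ell)$ rungs are light at $k$.
\medskip

Keep only these rungs. From each, keep only the subpath through $z_k,z_{k+1},z_{k+2}$, or through $z_\ell,z_{\ell-1},z_{\ell-2}$ if $k=\ell-1$. Rename these three vertices $z_0,z_1,z_2$, in the order listed, and their parents $p_0,p_1,p_2$.

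Losing a factor of at most $27(r+1)$, we may assume two further properties. First, the roots of all the vertices $z_0(\omega)$ lie in one set $U_a$. Second, there is a partition $Z_{i-1}=P_0\cup P_1\cup P_2$ with $p_k(\omega)\in P_k$ for all $\omega$ and $k$; to see this, take a random partition. At least $q^{i+1-c-o(1)}$ rungs remain.

A \emph{$k$-class} is a maximal set of rungs with the same $p_k$. Repeatedly delete any class with fewer than $q^{1-2c}$ rungs. This removes at most $|Z_{i-1}|q^{1-2c}\le q^{i+1-2c+o(1)}$ rungs, so some survive. Call two surviving rungs adjacent if they lie in a common class, and let $\Omega^*$ be a connected component. Within $\Omega^*$:
\begin{itemize}
\item[$(i)$] every class has at least $q^{1-2c}$ rungs;
\item[$(ii)$] every $1$-class meets at least $q^{3c}$ different $0$-classes.
\end{itemize}
Here $(ii)$ follows from $(i)$ because, by lightness, a $0$-class and a $1$-class share at most $q^{1-5c}$ rungs. Fix a permutation $\sigma$ of $\Omega^*$ that has no fixed points and maps each $2$-class to itself.

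Let $T\subset A_a$ be the tree formed by the new vertex and the trees of the forest rooted in $U_a$. The vertices $z_0(\omega)$, for $\omega\in\Omega^*$, have depth $i+1$ in $T$. Let $h$ be their distance from their deepest common ancestor. By $(ii)$ we have $h\ge2$. Set $s=\ell-h$, and note that $s\ge\ell-i-1\ge60$.

Colour each $\omega\in\Omega^*$ by the branch of this ancestor that contains $z_0(\omega)$. At least two colours occur, and every $0$-class is monochromatic. As $\Omega^*$ is connected, some $1$-class or $2$-class contains rungs $\omega,\omega'$ of different colours. We shall build paths of length $2s$ from $z_0(\omega)$ and from $z_0(\omega')$ to a common end. The two paths will agree after an initial segment. Below, $\to$ denotes the subpath of a rung between the two given vertices.

\smallskip
\emph{The initial segment.} If $\omega$ and $\omega'$ share a $1$-class, we use
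$$z_0(\omega)\to z_1(\omega),\ p_1(\omega),$$
which has length $5$. Otherwise, we choose a third rung $\omega''$ in their $2$-class and use
$$z_0(\omega)\to z_2(\omega),\ p_2(\omega),\ z_2(\omega'')\to z_1(\omega''),\ p_1(\omega''),$$
which has length $15$. In both cases, replacing $\omega$ by $\omega'$ gives a path of the same length with the same end. We declare these two or three rungs to be \emph{used}.

\smallskip
\emph{Extensions.} Let $Q$ be the set of all parents of used rungs, so that $|Q|=O(\ell)$ throughout. Let $u\in P_1\cap Q$ be the current end of the path. By $(ii)$, the $1$-class with parent $u$ meets at least $q^{3c}/2$ different $0$-classes whose parents are not in $Q$. By $(i)$, these $0$-classes contain at least $q^{1+c}/2$ rungs in total. On the other hand, there are at most $2|Q|\Delta=q^{1+o(1)}$ rungs $\beta$ such that $\beta$ or $\sigma\beta$ has a parent in $Q$. So we can choose $\alpha,\beta\in\Omega^*$ with
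$$p_1(\alpha)=u,\qquad p_0(\alpha)=p_0(\beta),$$
such that neither $\beta$ nor $\sigma\beta$ has a parent in $Q$. The rungs $\alpha$, $\beta$ and $\sigma\beta$ are unused, since each has a parent outside $Q$. They are distinct, since $\alpha$ has a parent in $Q$ and $\sigma$ has no fixed points. We may therefore extend the path either by
$$u,\ z_1(\alpha)\to z_0(\alpha),\ p_0(\beta),\ z_0(\beta)\to z_1(\beta),\ p_1(\beta),$$
which has length $12$, or by
$$u,\ z_1(\alpha)\to z_0(\alpha),\ p_0(\beta),\ z_0(\beta)\to z_2(\beta),\ p_2(\beta),\ z_2(\sigma\beta)\to z_1(\sigma\beta),\ p_1(\sigma\beta),$$
which has length $22$. The new vertices of $Z_{i-1}$ lie outside $Q$ and in different parts $P_k$, so the result is a path. We declare the new rungs used, and continue.

\smallskip
\emph{Closing the cycle.} To finish, choose $\alpha$ once more as above, and append the segment $u,\ z_1(\alpha)\to z_0(\alpha)$, which has length $5$. Every integer that is at least $50$ can be written as $6b+11b'$ with integers $b,b'\ge0$, and this applies to both $s-5$ and $s-10$. So we can choose the extensions to make the total length exactly $2s$.

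By symmetry we may assume that the colour of this last rung $\alpha$ differs from that of $\omega$. Then the path in $T$ from $z_0(\omega)$ to $z_0(\alpha)$ has length $2h$. Its interior avoids all rungs, and meets $Z_{i-1}$ only in $p_0(\omega)$ and $p_0(\alpha)$. Neither of these lies on the path that we built. Indeed, $p_0(\omega)$ is not on the initial segment and was in $Q$ from the start, while $p_0(\alpha)$ is outside the final set $Q$. The two paths thus form a cycle of length $2s+2h=2\ell$ in $A_a$, which is a contradiction.
\end{proof}

This completes the proof of Lemma~\ref{lem:fine}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}

Call a walk $W$ of length $\ell-1$ starting in $U$ \emph{good} if $S(W)\ge j-1$. For a random walk started at $v\in U$, the variable $(\ell-1)\log D-S(W)$ is non-negative, and its mean $\mu$ is at most $3\ell^2-2$. By Markov's inequality, it is at most $\mu+1$ with probability at least $1/(\mu+1)$. On that event $S(W)\ge\phi(v)-1\ge j-1$. So the walk is good with probability at least $1/(3\ell^2)$.

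Let $\pi_i$ be the probability that the random walk from $U$ is good and follows the forest as far as $Z_i$. Thus $\pi_0\ge1/(3\ell^2)$. Define the \emph{value} of a step in the same way as its mass, but counting only good walks. The value of a step is at most its mass, and the steps from $Z_i$ have total value $\pi_i$.

To construct $Z_{i+1}$, apply Lemma~\ref{lem:crude}, and then Lemma~\ref{lem:fine} if $1\le i\le\ell-61$. Let $Z_{i+1}$ be the set of ends of the surviving steps, and attach each of its vertices to $Z_i$ by a surviving step of largest value. Then
$$\pi_{i+1}\ge\begin{cases}\pi_i-\ell^{-5}-o(1)&\text{if }1\le i\le\ell-61,\\ \pi_i/(4\ell)-o(1)&\text{otherwise.}\end{cases}$$
In particular $\pi_1\ge1/(12\ell^3)-o(1)$. Levels of the first kind occur only when $\ell\ge62$, and together they lose at most $\ell^{-4}+o(1)\le1/(24\ell^3)$. After them at most $59$ levels remain. Hence
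$$\pi_{\ell-1}\ge\frac{(4\ell)^{-59}}{24\ell^3}-o(1)\ge\ell^{-186}.$$

On the other hand, the walks counted by $\pi_{\ell-1}$ have distinct ends, so there are at most $n$ of them. Each good walk $W$ has probability at most $e^{-S(W)}/|U|\le e^{1-j}/M_j$. Therefore $\pi_{\ell-1}\le ne^{1-j}/M_j\le e\ell^{-200}$. This contradiction proves the proposition. \qed

\section{Graph containers}\label{sec:cont}

We shall use the following lemma of Kleitman and Winston~\cite{KW}, whose short proof we recall.

\begin{lemma}\label{lem:KW}
Let $0<\beta\le1$, $s_0\ge2$ and $k=\lceil\lambda/\beta\rceil$. Let $\Gamma$ be a graph on a subset of $[n]$ in which every set of $s\ge s_0$ vertices spans at least $\beta\binom s2$ edges. Then there is a family of at most $(n+1)^k$ sets, each of size at most $s_0+k$, such that every independent set of $\Gamma$ is contained in one of them.
\end{lemma}

\begin{proof}
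Let $I$ be independent, and start with $X=V(\Gamma)$. While $|X|\ge s_0$, remove from $X$ the first vertex $v$ of maximum degree in $\Gamma[X]$. If $v\in I$, then also record $v$ and remove its neighbours. Each recorded vertex multiplies $|X|$ by at most $1-\beta$, so at most $k$ vertices are recorded. The recorded vertices determine the final set $X$, and together with it they cover $I$.
\end{proof}

The next lemma shows that the paths given by Proposition~\ref{prop:key} can already be seen in a sparse subgraph. For a graph $F$ and a vertex $u$, let $\Gamma_u(F)$ be the graph on $[n]$ in which two vertices are adjacent if they are joined by a path of length $2\ell-2$ in $F-u$.

\begin{lemma}\label{lem:sample}
Every non-empty $x$-tame graph $A$ has a subgraph $F$ with $e(F)\le2nq/\lambda^2$ and the following property. For every $u\in V(A)$ and every $j$, every set of $s\ge2M_j$ vertices of $V_j$ spans at least $\frac{r}{2M_j}\binom s2$ edges of $\Gamma_u(F)$.
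\end{lemma}

\begin{proof}
Fix $u$, a set $U\subset V_j$ of size $M_j$, and a graph $R$ on $U$ of maximum degree at most $r$. Apply Proposition~\ref{prop:key} repeatedly, with $E_0$ consisting of the edges at $u$ and the edges of the paths found so far. We obtain at least $q^{4/3}$ edge-disjoint paths of length $2\ell-2$ in $A-u$, each joining two vertices of $U$ that are not adjacent in $R$.

Let $F$ contain each edge of $A$ independently with probability $\lambda^{-3}$. The probability that $F$ contains none of these paths is at most $\exp(-q^{4/3-o(1)})$, while there are at most $\exp(q^{1+o(1)})$ triples $(u,U,R)$. Also $e(F)\le2nq/\lambda^2$ with probability at least $1/2$, by Markov's inequality. So we can fix $F$ with at most this many edges that contains one of the paths for every triple.

For every $u$ and every $U$ as above, $\Gamma_u(F)[U]$ now has a vertex of degree greater than $r$, since otherwise we could take it as $R$. Removing such vertices one at a time, we see that any $2M_j$ vertices of $V_j$ span at least $rM_j\ge\frac{r}{2M_j}\binom{2M_j}{2}$ edges. The bound for larger sets follows by averaging.
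\end{proof}

\section{Counting $C_{2\ell}$-free graphs}\label{sec:count}

We begin by counting tame graphs. We shall often use the fact that at most $n^{2t}$ graphs on $[n]$ have at most $t$ edges, for $t\ge1$.

\begin{prop}\label{prop:tame}
Let $m\ge1$ and $d=2m/n$. The number of $x$-tame graphs with $m$ edges is at most
$$\big(\ell^{213}n/d^\ell\big)^m\exp(5nq/\lambda).$$
\end{prop}

\begin{proof}
Given such a graph $A$, we first record the set $V(A)$, the function $\psi$, and a subgraph $F$ given by Lemma~\ref{lem:sample}. There are at most $(3\ell^2+1)^n\exp(4nq/\lambda)$ possibilities.

Since $A$ is $C_{2\ell}$-free, $N(u)$ is independent in $\Gamma_u(F)$ for each $u\in V(A)$. Apply Lemma~\ref{lem:KW} to $\Gamma_u(F)[V_j]$ with $s_0=2M_j$ and $\beta=r/(2M_j)$. Here $k\le2M_j\lambda/r+1$, which is at most $M_j$ and also at most $3q/\lambda^3$. We record a container $K_{u,j}$ with
$$N(u)\cap V_j\subset K_{u,j}\subset V_j\qquad\text{and}\qquad|K_{u,j}|\le3M_j.$$
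The number of choices for all of these containers is at most $(n+1)^{9\ell^2nq/\lambda^3}$. So there are at most $\exp(5nq/\lambda)$ possible records altogether.

Fix a record. Call an ordered pair $(u,v)$ \emph{allowed} if $v\in K_{u,\psi(v)}$, and give it weight $e^{\psi(v)}$. The total weight of the allowed pairs is at most
\begin{equation}\label{eq:weight}
\sum_u\sum_j3M_je^j\le18\ell^{202}n^2.
\end{equation}
Orient each edge of $A$ towards an end with the larger value of $\psi$. This gives a set of $m$ allowed pairs which determines $A$. The logarithm of the product of their weights is at least
$$\frac12\sum_vd(v)\psi(v)\ge\frac12\sum_vd(v)\phi(v)-m.$$
The distribution $d(v)/2m$ is stationary for the random walk. Hence, by Jensen's inequality,
$$\sum_v\frac{d(v)}{2m}\phi(v)=(\ell-1)\sum_v\frac{d(v)}{2m}\log\min\{d(v),D\}\ge-(\ell-1)\log\Big(\frac1d+\frac1D\Big).$$
As $d\le2xq=2D/\ell$, the right-hand side is at least $(\ell-1)\log d-2$. So the product of the weights is at least $(e^{-3}d^{\ell-1})^m$.

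By~\eqref{eq:weight}, the sum of the products of weights over all sets of $m$ allowed pairs is at most $(18\ell^{202}n^2)^m/m!$. The number of graphs with our record is therefore at most
$$\bigg(\frac{18e^4\ell^{202}n^2}{md^{\ell-1}}\bigg)^m=\bigg(\frac{36e^4\ell^{202}n}{d^\ell}\bigg)^m\le\bigg(\frac{\ell^{213}n}{d^\ell}\bigg)^m.\qedhere$$
\end{proof}

To pass from tame graphs to arbitrary ones, we peel off a tame graph and iterate on what is left.

\begin{proof}[Proof of Theorem~\ref{thm:edges}]
Set $g(x)=x\log(\ell+1/x)$. Let $\Phi(x)$ be the logarithm of the number of $C_{2\ell}$-free graphs on $[n]$ with at most $xnq$ edges and maximum degree at most $\Delta$. We claim that, for $\lambda^{-2}\le x\le\lambda$,
\begin{equation}\label{eq:rec}
\Phi(x)\le\Phi(x/\ell^2)+\big(\ell\,\eta(x)+O(g(x))+6/\lambda\big)nq.
\end{equation}

Let $G$ be such a graph, and let $G'$ be a maximal spanning subgraph with all codegrees at most $\theta$. Repeatedly delete vertices of degree less than $\delta$ from $G'$, and let $A$ be the resulting, possibly empty, $x$-tame graph. We count the choices for three sets of edges.

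First consider $A$. If $m=ynq$, then $n/d^\ell=(2y)^{-\ell}$. So Proposition~\ref{prop:tame}, summed over $m\le xnq$, shows that the number of choices for $A$ is at most
$$\exp\Big(\big(\ell\,\eta(x)+213x\log\ell+6/\lambda\big)nq\Big).$$
Second, $E(G')\setminus E(A)$ has at most $\delta n=xnq/\ell^2$ edges, so there are at most $e^{\Phi(x/\ell^2)}$ choices for it. Third, by the maximality of $G'$ and Lemma~\ref{lem:list}, the edges of $E(G)\setminus E(G')$ lie in a list of $O(\ell^{16}nq/x)$ pairs determined by $G'$. There are at most $xnq$ of these edges, so the number of choices for them is at most
$$\Big(e\big(1+O(\ell^{16}/x^2)\big)\Big)^{xnq}=\exp\big(O(g(x))\,nq\big).$$
This proves~\eqref{eq:rec}.

Now fix $x>0$, and apply~\eqref{eq:rec} to $x_k=x/\ell^{2k}$ for $k=0,1,\dots$, until $x_k<\lambda^{-2}$. At that point $\Phi(x_k)\le2nq/\lambda$. The number of iterations is $o(\lambda)$, so the terms $6/\lambda$ sum to $o(1)$. Moreover,
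$$\eta(x_k)\le g(x_k)\le(2k+1)\ell^{-2k}g(x).$$
Hence the terms $\ell\,\eta(x_k)$ with $k\ge1$, and all the terms $O(g(x_k))$, sum to $O(g(x))$. We conclude that
$$\Phi(x)\le\big(\ell\,\eta(x)+O(g(x))+o(1)\big)nq.$$
Finally, by Lemma~\ref{lem:deg}$(a)$, there are at most $\exp(2nq/\lambda)$ choices for the set of edges of a $C_{2\ell}$-free graph that meet vertices of degree greater than $\Delta$. The theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By~\eqref{eq:BJ}, every $C_{2\ell}$-free graph on $[n]$ has at most $xnq$ edges, where $x=81\sqrt\ell\log\ell$. For this $x$ we have $\eta(x)=1/(2e)$ and $x\log(\ell+1/x)=O(\sqrt\ell\log^2\ell)$. Now apply Theorem~\ref{thm:edges}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
Let $G$ be a $\{C_4,C_{2\ell}\}$-free graph on $[n]$ with $xnq$ edges. We may assume that $x\ge1/2$, and $x\le\lambda$ by~\eqref{eq:BJ}. Delete the edges at vertices of degree greater than $\Delta$, and then repeatedly delete vertices of degree less than $\delta$. All codegrees are at most $1$, so by Lemma~\ref{lem:deg}$(a)$ we obtain an $x$-tame graph with
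$$m\ge\big(1-\ell^{-2}-o(1)\big)xnq$$
edges. Since such a graph exists, the bound in Proposition~\ref{prop:tame} is at least $1$. This forces $2m/n\le(1+o(1))\ell^{213/\ell}q$. Therefore
$$x\le\frac{(1+o(1))\,\ell^{213/\ell}}{2(1-\ell^{-2})}=\frac12+O\Big(\frac{\log\ell}{\ell}\Big).\qedhere$$
\end{proof}

\end{document}
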